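\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\MP}{{\mathfrak P}}
\newcommand{\dd}{{\textup d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of exponential mixing for dissipative systems with bounded degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuksin, Nersesyan and Shirikyan proved that a dissipative random dynamical system on a compact subset of a Hilbert space mixes exponentially if the noise is decomposable and the derivative with respect to the noise almost surely has dense image. We give a short self-contained proof of their theorem. A weak compactness argument yields a Doeblin--Fortet inequality for the Markov operator, and a standard computation turns it into a contraction on Lipschitz functions. No approximate right inverse, transformation of the noise or coupling is constructed. The same proof covers maps of class~$C^1$, noise coordinates with arbitrary densities, and systems for which dissipativity is replaced by approximate controllability to a point.

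\smallskip
\noindent
{\bf AMS subject classifications:} 37A25, 37L55, 60H15, 60J05

\smallskip
\noindent
{\bf Keywords:} exponential mixing, degenerate noise, Doeblin--Fortet inequality, weak compactness, approximate controllability
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\label{s0}

A random force that excites all the determining modes of a dissipative PDE usually makes the flow exponentially mixing; the book~\cite{KS12} gives an account of this theory. If only a few modes are excited, the randomness has to reach the others through the nonlinearity. The model case is the Navier--Stokes system on the two-dimensional torus,
\begin{equation}\label{NS}
\p_tu+\langle u,\nabla\rangle u-\nu\Delta u+\nabla p=\eta(t,x),\qquad \operatorname{div}u=0,
\end{equation}
where~$\eta$ contains finitely many Fourier modes, chosen independently of~$\nu$. Hairer and Mattingly~\cite{HM06,HM08} treated forces that are white in time. Kuksin, Nersesyan and Shirikyan~\cite{KNS20a} treated bounded forces, such as random Haar series.

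The main result of~\cite{KNS20a}, Theorem~1.1 there, is a criterion for exponential mixing of an abstract system $u_k=S(u_{k-1},\eta_k)$. For~\eqref{NS}, $S$ is the time-one map and~$\eta_k$ is the force on the interval $[k-1,k)$. The purpose of this note is to give a simple proof of that criterion, which is recalled below as Theorem~\ref{t-KNS}. Its applications to the Navier--Stokes and Ginzburg--Landau equations consist in checking the hypotheses, and we do not revisit that part of~\cite{KNS20a}.

The original proof builds an approximate right inverse of~$D_\eta S$ and uses it to shift the noise so that two close trajectories approach each other. The shift is discontinuous, and its effect on the law of the noise is controlled through estimates for nodal sets of analytic functions. A measurable gluing lemma then produces a coupling, which contracts a specially designed Kantorovich functional. Coupling schemes of this type were applied in~\cite{KZ20} to non-degenerate noises, in~\cite{KNS20b} to systems without a globally stable equilibrium, and in~\cite{KS25,GK26} to noises that are not independent in time. The closest later result is the criterion of Chen, Xiang and Zhang~\cite{CXZ26}. It assumes neither smoothing nor analyticity, and its proof again passes through an approximate inverse, a control and a coupling. For Gaussian noise, Liu and Lu~\cite{LL26} and Liu, Lu and Shi~\cite{LLS26} showed that mere density of the image suffices to compensate the compact part of the dynamics; they do so by finite-dimensional Cameron--Martin shifts.

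We never modify the noise. Instead, we show by contradiction that the Markov operator~$\MP_1$ satisfies
\begin{equation}\label{DF0}
\Lip(\MP_1f)\le\tfrac12\Lip(f)+M\|f\|_\infty .
\end{equation}
Inequalities of this form go back to Doeblin and Fortet~\cite{DF37}. Their use for degenerate stochastic PDEs is due to Hairer and Mattingly, who obtained them by Malliavin calculus~\cite{HM06} and proved that, together with irreducibility, they give a spectral gap~\cite{HM08}; see also~\cite{HMa10}. Section~\ref{s-reduction} is their argument in the easy case of a compact space. What we believe to be new is the proof of~\eqref{DF0} in Section~\ref{s-DF}. It is modelled on the compactness--uniqueness arguments of control theory. It is also related in spirit to the Bouleau--Hirsch criterion for absolute continuity~\cite{BH91}, where almost sure non-degeneracy is used without any bound on an inverse.

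\smallskip
Section~\ref{s1} contains the hypotheses, the statements and the idea of the proof. The proof is given in Section~\ref{s2}, except for two elementary lemmas, which are established in Section~\ref{s3}. Only textbook facts are used without proof.

\subsubsection*{Notation and conventions}
All Hilbert spaces are real and separable, and derivatives are Fr\'echet derivatives. The inner product and norm of the phase space~$H$ are $(\cdot,\cdot)$ and~$\|\cdot\|$. For a compact set $X\subset H$ and a continuous function $f:X\to\R$, put
$$
\|f\|_\infty=\sup_X|f|,\qquad \osc(f)=\sup_Xf-\inf_Xf,\qquad
\Lip(f)=\sup_{u\ne v}\frac{|f(u)-f(v)|}{\|u-v\|}.
$$
The functions with $\Lip(f)<\infty$ form the space~$L(X)$. We write $\PP(X)$ for the Borel probability measures on~$X$ and $\langle f,\mu\rangle$ for $\int f\,\dd\mu$. As in~\cite{KNS20a}, the dual-Lipschitz metric is
$$
\|\mu_1-\mu_2\|_L^*=\sup_{\|f\|_L\le1}|\langle f,\mu_1\rangle-\langle f,\mu_2\rangle|,
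$$
where
$$
\|f\|_L=\|f\|_\infty+\sup_{0<\|u-v\|\le1}\frac{|f(u)-f(v)|}{\|u-v\|}.
$$
If $\|f\|_L\le1$, then $\osc(f)\le2$ and $\Lip(f)\le2$.

\section{Mixing for systems with compact phase space}
\label{s1}

\subsection{Setting of the problem}
\label{s-setting}

Let $H$ and~$E$ be Hilbert spaces, $S:H\times E\to H$ a continuous map, and $\eta_1,\eta_2,\dots$ independent random variables in~$E$ with a common law~$\ell$. Throughout the paper, the support~$\KK$ of~$\ell$ is compact, and $X\subset H$ is a compact set with $S(X\times\KK)\subset X$. The recursion
\begin{equation}\label{RDS}
u_k=S(u_{k-1},\eta_k),\qquad k\ge1,
\end{equation}
then defines a Markov chain in~$X$, and we write $u_k=S_k(u_0;\eta_1,\dots,\eta_k)$. Its transition function is denoted by $P_k(u,\Gamma)$. The Markov operators $\MP_k=\MP_1^k$ act on~$C(X)$, with
$$
\MP_1f(u)=\int_\KK f(S(u,\eta))\,\ell(\dd\eta),
$$
and their duals~$\MP_k^*$ act on~$\PP(X)$. A stationary measure is a fixed point of~$\MP_1^*$. One exists by the Bogolyubov--Krylov theorem, because the chain is Feller and~$X$ is compact. The hypotheses of~\cite{KNS20a} are as follows.

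\begin{description}
\item[(H$_1$) Regularity.]
{\sl For some Banach space~$V$ compactly embedded in~$H$, the map~$S$ belongs to $C^2(H\times E,V)$, with derivatives of order at most two bounded on bounded sets. As a map into~$H$, it is analytic in~$\eta$, and each~$D_\eta^jS$ is continuous on $H\times E$ and bounded on bounded sets.}

\item[(H$_2$) Dissipativity.]
{\sl For some $a\in(0,1)$, $\hat\eta\in\KK$ and $\hat u\in X$, the bound $\|S(u,\hat\eta)-\hat u\|\le a\|u-\hat u\|$ holds for all $u\in X$.}

\item[(H$_3$) Dense image.]
{\sl For each $u\in X$, the operator $D_\eta S(u,\eta):E\to H$ has dense image for $\ell$-almost every~$\eta$. The exceptional set may depend on~$u$.}

\item[(H$_4$) Decomposability.]
{\sl In some orthonormal basis~$\{e_j\}$ of~$E$, one has $\eta_k=\sum_jb_j\xi_{jk}e_j$. Here $b_j\ne0$, $\sum_jb_j^2<\infty$, and the~$\xi_{jk}$ are independent random variables in $[-1,1]$ with Lipschitz densities $\rho_j:\R\to\R$.}
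\end{description}

\subsection{Main result}
\label{s-main}

\begin{theorem}[Kuksin, Nersesyan and Shirikyan]\label{t-KNS}
Under {\rm(H$_1$)--(H$_4$)}, the chain~\eqref{RDS} has exactly one stationary measure $\mu\in\PP(X)$, and for some $C,\gamma>0$,
\begin{equation}\label{mixing}
\|\MP_k^*\lambda-\mu\|_L^*\le Ce^{-\gamma k},\qquad k\ge0,\quad\lambda\in\PP(X).
\end{equation}
\end{theorem}

Besides~(H$_3$), our proof uses only the following consequences of the hypotheses.

\begin{description}
\item[(H$_1'$)]
{\sl The map~$S$ belongs to $C^1(H\times E,H)$, and the operator $D_uS(u,\eta):H\to H$ is compact for $(u,\eta)\in X\times\KK$.}

\item[(H$_2'$)]
{\sl There is a point $\hat u\in X$ with the following property. For each $\delta>0$ there is $m\ge1$ such that every $u\in X$ satisfies $\|S_m(u;\zeta)-\hat u\|<\delta$ for some $\zeta\in\KK^m$.}

\item[(H$_4'$)]
{\sl The coordinates of~$\eta_1$ in some orthonormal basis~$\{e_j\}$ of~$E$ are independent and have absolutely continuous laws.}
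\end{description}

Indeed, (H$_1$) implies~(H$_1'$), because $D_uS(u,\eta)$ is bounded from~$H$ to~$V$. Under~(H$_2$), the choice $\zeta=(\hat\eta,\dots,\hat\eta)$ gives $\|S_m(u;\zeta)-\hat u\|\le a^m\diam X$, whence~(H$_2'$). Finally, (H$_4$) implies~(H$_4'$), because $b_j\ne0$. Theorem~\ref{t-KNS} is therefore a special case of the next result.

\begin{theorem}\label{t-main}
The conclusions of Theorem~\ref{t-KNS} hold under {\rm(H$_1'$)}, {\rm(H$_2'$)}, {\rm(H$_3$)} and~{\rm(H$_4'$)}.
\end{theorem}

Condition~(H$_2'$) is the approximate controllability to a point of~\cite{KNS20b}. That paper proves convergence to~$\mu$ when~(H$_2$) is replaced by~(H$_2'$), and leaves the rate as an open problem. By Theorem~\ref{t-main}, the rate is exponential.

\subsection{Weak limits in place of approximate inverses}
\label{s-idea}

Let~$f$ be a smooth function that is uniformly small and has a gradient of order one. Inequality~\eqref{DF0} says that the gradient of~$\MP_1f$ is then smaller than that of~$f$. To see why, put $g(\eta)=(\nabla f)(S(u,\eta))$. The chain rule gives
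$$
\nabla_\eta\bigl[f(S(u,\eta))\bigr]=(D_\eta S)^*g,\qquad
\nabla\MP_1f(u)=\int(D_uS)^*g\,\dd\ell .
$$
A bounded derivative of a uniformly small function is small in the weak topology. By the first identity, $(D_\eta S)^*g$ is thus weakly small. Hypothesis~(H$_3$) says that $(D_\eta S)^*$ is injective, so the bounded function~$g$ is itself weakly small. As~$D_uS$ is compact, the integral in the second identity is then small in norm.

When this is made precise by passing to a limit, injectivity is applied only to the limit of the functions~$g$, and at a single point $u\in X$. For this reason we need no inverse of~$D_\eta S$ and no information on the set where it degenerates. The constants~$C$ and~$\gamma$ come from compactness and are not explicit; the same is true in~\cite{KNS20a}.

\section{Proof of the main result}
\label{s2}

From now on, the hypotheses of Theorem~\ref{t-main} are in force.

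\subsection{Reduction to a Doeblin--Fortet inequality}
\label{s-reduction}

\begin{proposition}\label{p-DF}
For each $\theta>0$ there is $M\ge1$ such that
\begin{equation}\label{DF}
\Lip(\MP_1f)\le\theta\Lip(f)+M\|f\|_\infty\qquad\text{for all $f\in L(X)$}.
\end{equation}
\end{proposition}

We postpone the proof to Section~\ref{s-DF} and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t-main}]
Take $\theta=\frac12$. Applying~\eqref{DF} to $f-\inf_Xf$, we get
\begin{equation}\label{DFosc}
\Lip(\MP_1f)\le\tfrac12\Lip(f)+M\osc(f).
\end{equation}

{\it Step~1. Reaching a small ball.}
Let $\delta=(16M)^{-1}$, let $B=\{u\in X:\|u-\hat u\|<\delta\}$, and let~$m$ be given by~(H$_2'$). For $u\in X$, we have
$$
P_m(u,B)=\ell^{\otimes m}\{\zeta\in E^m:\|S_m(u;\zeta)-\hat u\|<\delta\}.
$$
The set on the right is open and meets the support~$\KK^m$ of~$\ell^{\otimes m}$, so $P_m(u,B)>0$. By Fatou's lemma, $P_m(\cdot,B)$ is lower semicontinuous. Since~$X$ is compact, $p:=\inf_{u\in X}P_m(u,B)>0$.

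\smallskip
{\it Step~2. Contraction.}
Consider the seminorm
$$
N(f)=\max\Bigl\{\osc(f),\frac{\Lip(f)}{4M}\Bigr\}
$$
on~$L(X)$, and let $N(f)\le1$. A Markov operator does not increase the oscillation, so~\eqref{DFosc} and induction give
\begin{equation}\label{iterate}
\osc(\MP_kf)\le1,\qquad\Lip(\MP_kf)\le3M\qquad\text{for all $k\ge1$}.
\end{equation}
By Step~1, for every $u\in X$,
$$
p\inf_Bf+(1-p)\inf_Xf\le\MP_mf(u)\le p\sup_Bf+(1-p)\sup_Xf .
$$
The oscillation of~$f$ on~$B$ is at most $4M\cdot2\delta=\frac12$. Hence $\osc(\MP_mf)\le1-\frac p2$. Together with~\eqref{iterate} and homogeneity, this shows that every $f\in L(X)$ satisfies
\begin{equation}\label{contraction}
N(\MP_1f)\le N(f),\qquad N(\MP_mf)\le qN(f),
\end{equation}
where $q=\max\{\frac34,1-\frac p2\}<1$.

\smallskip
{\it Step~3. Conclusion.}
Let~$\mu$ be a stationary measure, let $\lambda\in\PP(X)$, and let $\|f\|_L\le1$. Then $N(f)\le2$, and~\eqref{contraction} yields
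$$
|\langle f,\MP_k^*\lambda\rangle-\langle f,\mu\rangle|
=|\langle\MP_kf,\lambda\rangle-\langle\MP_kf,\mu\rangle|
\le\osc(\MP_kf)\le2q^{\lfloor k/m\rfloor}.
$$
This gives~\eqref{mixing} with $C=2/q$ and $\gamma=m^{-1}\ln(1/q)$. If~$\lambda$ is also stationary, then letting $k\to\infty$ shows that $\lambda=\mu$.
\end{proof}

\subsection{Proof of Proposition~\ref{p-DF}}
\label{s-DF}

Let $\widehat X$ and~$\widehat\KK$ be the closed convex hulls of~$X$ and~$\KK$. They are compact, so the continuous map~$DS$ is bounded on $\widehat X\times\widehat\KK$. This bound justifies each differentiation under the integral sign and each use of dominated convergence below. We write~$\p_j$ for the derivative along the vector~$e_j$ of~(H$_4'$). The following two lemmas are proved in Section~\ref{s3}.

\begin{lemma}\label{l-smooth}
Every $f\in L(X)$ is a uniform limit on~$X$ of functions $\tilde f\in C^1(H)$ with $\sup_H|\tilde f|\le\|f\|_\infty$ and $\sup_H\|\nabla\tilde f\|\le\Lip(f)$.
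\end{lemma}

\begin{lemma}\label{l-weak}
Fix an index~$j$. Suppose that $F_n\in C^1(E)$ converge to zero uniformly and that $|\p_jF_n|\le C$ on~$\widehat\KK$ for all~$n$. Then $\int\varphi\,\p_jF_n\,\dd\ell\to0$ for every bounded Borel function $\varphi:E\to\R$.
\end{lemma}

{\it Step~1. A sequence of counterexamples.}
Suppose the proposition fails for some $\theta>0$. Then for each $n\ge1$ there are $f_n\in L(X)$ and distinct points $u_n,u_n'\in X$ such that
$$
|\MP_1f_n(u_n')-\MP_1f_n(u_n)|>\bigl(\theta\Lip(f_n)+n\|f_n\|_\infty\bigr)\|u_n'-u_n\|.
$$
Multiplying~$f_n$ by a constant, we may assume that $\theta\Lip(f_n)+n\|f_n\|_\infty=1$. The inequality is strict and~$\MP_1$ is continuous on~$C(X)$. Hence Lemma~\ref{l-smooth} allows us to replace~$f_n$ by a function in~$C^1(H)$, still denoted by~$f_n$, for which
\begin{gather}
\sup_H|f_n|\le n^{-1},\qquad\sup_H\|\nabla f_n\|\le\theta^{-1},\label{bounds}\\
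\|u_n'-u_n\|<|\MP_1f_n(u_n')-\MP_1f_n(u_n)|\le2n^{-1}.\label{gap}
\end{gather}
Apply the mean value theorem to $v\mapsto\int f_n(S(v,\eta))\,\ell(\dd\eta)$ on the segment $[u_n,u_n']\subset\widehat X$. By~\eqref{gap}, this segment contains a point~$v_n$ such that
\begin{equation}\label{large}
\biggl|\int_\KK\bigl(g_n(\eta),D_uS(v_n,\eta)h_n\bigr)\,\ell(\dd\eta)\biggr|>1,
\end{equation}
where
$$
g_n(\eta)=(\nabla f_n)(S(v_n,\eta)),\qquad h_n=\frac{u_n'-u_n}{\|u_n'-u_n\|}.
$$
Now $X$ is compact, $\|v_n-u_n\|\le2/n$, $\|h_n\|=1$ and $\|g_n(\eta)\|\le\theta^{-1}$. After passing to a subsequence, we therefore have
$$
v_n\to u\in X,\qquad h_n\rightharpoonup h\ \text{ in $H$},\qquad
g_n\rightharpoonup g\ \text{ in $L^2(\KK,\ell;H)$},
$$
where $\rightharpoonup$ denotes weak convergence. The points~$v_n$ may lie outside~$X$, but~(H$_3$) and the compactness of~$D_uS$ will be used only at their limit~$u$.

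\smallskip
{\it Step~2. The weak limit~$g$ vanishes.}
Fix~$j$ and put $F_n(\eta)=f_n(S(v_n,\eta))$, so that
$$
\p_jF_n(\eta)=\bigl(g_n(\eta),D_\eta S(v_n,\eta)e_j\bigr).
$$
By~\eqref{bounds}, the functions~$F_n$ satisfy the assumptions of Lemma~\ref{l-weak}. Let~$\varphi$ be a bounded Borel function. By dominated convergence, $\varphi\,D_\eta S(v_n,\cdot)e_j$ tends to $\varphi\,D_\eta S(u,\cdot)e_j$ strongly in $L^2(\KK,\ell;H)$. Pairing this sequence with $g_n\rightharpoonup g$, we obtain
$$
\int_\KK\varphi(\eta)\bigl(g(\eta),D_\eta S(u,\eta)e_j\bigr)\,\ell(\dd\eta)
=\lim_{n\to\infty}\int_\KK\varphi\,\p_jF_n\,\dd\ell=0.
$$
Here~$\varphi$ is arbitrary and there are countably many indices~$j$. So, for $\ell$-almost every~$\eta$, the vector~$g(\eta)$ is orthogonal to all the vectors $D_\eta S(u,\eta)e_j$, and hence to the image of $D_\eta S(u,\eta)$. By~(H$_3$), $g=0$ almost everywhere.

\smallskip
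{\it Step~3. Contradiction.}
For $\eta\in\KK$, write
\begin{multline}\label{split}
D_uS(v_n,\eta)h_n-D_uS(u,\eta)h\\
=\bigl(D_uS(v_n,\eta)-D_uS(u,\eta)\bigr)h_n+D_uS(u,\eta)(h_n-h).
\end{multline}
Both terms on the right tend to zero in norm: the first because~$D_uS$ is continuous, the second because $D_uS(u,\eta)$ is compact. By dominated convergence, $D_uS(v_n,\cdot)h_n$ converges strongly in $L^2(\KK,\ell;H)$. Since $g_n\rightharpoonup0$, the integral in~\eqref{large} tends to zero. This contradiction proves the proposition.\qed

\begin{remark}
Compactness of~$D_uS$ can be relaxed as in~\cite{CXZ26}. Suppose that, at each point of $X\times\KK$, it is the sum of a compact operator and an operator of norm at most $q_0<1$. Since $\|h_n-h\|^2\to1-\|h\|^2$, the norm of~\eqref{split} has upper limit at most~$q_0$. By Step~2 and Fatou's lemma, the left-hand side of~\eqref{large} has upper limit at most~$q_0/\theta$. Thus~\eqref{DF} holds for every $\theta\in(q_0,1)$. The argument of Section~\ref{s-reduction} then applies with $4M$, $3M$ and~$\delta$ replaced by $A=2M/(1-\theta)$, $(1+\theta)A/2$ and $(4A)^{-1}$, and it gives~\eqref{mixing} again.
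\end{remark}

\section{Two auxiliary results}
\label{s3}

\subsection{Proof of Lemma~\ref{l-smooth}}

Let $L=\Lip(f)$. McShane's formula~\cite{McS34}, $v\mapsto\min_{u\in X}\bigl(f(u)+L\|v-u\|\bigr)$, defines an $L$-Lipschitz extension of~$f$ to~$H$. Truncate it at the levels $\pm\|f\|_\infty$ and call the result~$\bar f$. Given $r>0$, choose a finite-dimensional subspace $G\subset H$ containing an $r$-net of~$X$, and let~$\Pi$ be the orthogonal projection onto~$G$. Let~$\chi$ be a smooth probability density on~$G$ supported in $\{\|y\|\le r\}$, and put
$$
\tilde f(v)=\int_G\bar f(\Pi v-y)\,\chi(y)\,\dd y .
$$
This function is smooth, $L$-Lipschitz and bounded by~$\|f\|_\infty$. For $u\in X$ we have $\|u-\Pi u\|\le r$, so that $|\tilde f(u)-f(u)|\le2Lr$. It remains to let $r\to0$.\qed

\subsection{Proof of Lemma~\ref{l-weak}}

Write $\eta=w+te_j$ with $w\perp e_j$ and $t\in\R$. By~(H$_4'$), the measure~$\ell$ is the product of a probability measure $\ell'(\dd w)$ and a measure $\rho(t)\,\dd t$ with $\rho\in L^1(\R)$. For each~$w$, the set $I_w=\{t:w+te_j\in\widehat\KK\}$ is a compact interval, possibly empty. Consider the linear functionals
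$$
\Lambda_n^w(\psi)=\int_{I_w}\psi(t)\,\frac{\dd}{\dd t}F_n(w+te_j)\,\dd t,\qquad\psi\in L^1(\R).
$$
Their norms are at most~$C$. If~$\psi$ is the indicator function of a bounded interval, then $|\Lambda_n^w(\psi)|\le2\sup_E|F_n|\to0$. Such indicators span a dense subspace of~$L^1(\R)$, so $\Lambda_n^w(\psi)\to0$ for all $\psi\in L^1(\R)$. By Fubini's theorem,
$$
\int\varphi\,\p_jF_n\,\dd\ell=\int\Lambda_n^w(\psi_w)\,\ell'(\dd w),\qquad
\psi_w(t)=\varphi(w+te_j)\rho(t).
$$
The integrand on the right is bounded by $C\sup|\varphi|$ and tends to zero for each~$w$. The lemma follows by dominated convergence.\qed

\end{document}
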